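\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\quand}{\quad\text{and}\quad}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\one}{\mathbf 1}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\vep{\varepsilon}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}

\title[Center disintegrations of symplectic diffeomorphisms]{Singular continuous center disintegrations\\ of symplectic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For conservative partially hyperbolic diffeomorphisms with circle center leaves, a non-zero center Lyapunov exponent forces the disintegration of volume along the center to be atomic. We prove that symplectic diffeomorphisms behave in the opposite way. When the center foliation is a fibration with compact leaves, of any dimension, non-zero exponents force the conditional measures to have no atoms and positive Hausdorff dimension. No genericity, bunching or accessibility is assumed. In the ergodic case the dimension is also smaller than that of the leaves, unless a cohomological condition holds, and then the disintegration is Lebesgue. In particular, the disintegration is singular continuous for an open and dense set of symplectic perturbations of the product of a hyperbolic automorphism of the $2$-torus with the identity of a surface.
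\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper begins with an example of Katok (see Milnor~\cite{Mi97}): a dynamically defined foliation with smooth leaves, together with a full volume set that meets each leaf at most once. Shub, Wilkinson~\cite{SW00} and Ruelle, Wilkinson~\cite{RW01} found that atomic behavior of this kind occurs in open sets of diffeomorphisms, and they identified a cause for it. The center leaves are compact, and yet typical orbits expand them exponentially. Since then, non-zero center exponents along compact leaves have been associated with atoms.

We show that for symplectic maps non-zero center exponents \emph{exclude} atoms. The next three subsections describe the setting and what was known in it.

\subsection{Fibered partially hyperbolic maps}

Let $M$ be a closed connected manifold and $\vol$ be a smooth probability measure on it. All our diffeomorphisms $f:M\to M$ are $C^2$ and preserve $\vol$. We call $f$ \emph{partially hyperbolic} if it has an invariant dominated splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$ into non-trivial sub-bundles, with $E^{ss}$ uniformly contracted and $E^{uu}$ uniformly expanded. We use an adapted Riemannian metric and write $d=\dim E^c$. The extremal bundles are tangent to invariant foliations $\cF^{ss}$ and $\cF^{uu}$. The map is \emph{accessible} if any two points are joined by an \emph{$su$-path}, that is, by a finite concatenation of paths inside leaves of these two foliations.

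We say that $f$ is \emph{fibered} if
\begin{itemize}
\item[(i)] there are invariant foliations $\cF^{cs}$ and $\cF^{cu}$ tangent to $E^{ss}\oplus E^c$ and $E^c\oplus E^{uu}$, whose intersection is the \emph{center foliation} $\cF^c$;
\item[(ii)] the center leaves are the fibers of a continuous fiber bundle $\pi:M\to B$, and $\pi\circ f=A\circ\pi$ for some Anosov diffeomorphism $A:B\to B$;
\item[(iii)] $\pi$ maps each leaf of $\cF^{ss}$ (respectively, $\cF^{uu}$) homeomorphically onto a stable (respectively, unstable) leaf of $A$.
\end{itemize}
This is a $C^1$ open condition: nearby maps are fibered over the same $A$, and $\pi$ varies continuously. See Hirsch, Pugh, Shub~\cite{HPS77} and Avila, Viana, Wilkinson~\cite{AVW22}. The basic examples are the perturbations of partially hyperbolic skew-products over Anosov maps.

Every probability measure $\mu$ on $M$ has conditional measures $\mu^c_x$ on the center leaves. The disintegration is called \emph{atomic}, \emph{Lebesgue} or \emph{singular} if almost every $\mu_x^c$ is, respectively, purely atomic, equivalent to the volume of the leaf, or singular with respect to it. It is \emph{singular continuous} if it is singular and almost every $\mu_x^c$ has no atoms. We write $\dim\mu_x^c$ for the infimum of the Hausdorff dimensions of the sets of full $\mu_x^c$-measure. When $\mu$ is ergodic, this number is constant almost everywhere.

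\subsection{Atomic and Lebesgue disintegration}

Ruelle, Wilkinson~\cite{RW01} proved that the disintegration of an ergodic measure is atomic when its center exponents are all negative, or all positive. For accessible maps with circle leaves, Avila, Viana, Wilkinson~\cite{AVW22} proved that the disintegration of volume is either atomic or Lebesgue, the second case being rigid. They had obtained a similar dichotomy near time-one maps of geodesic flows in~\cite{AVW15}.

A third behavior was found among center foliations with non-compact, exponentially growing leaves. Var\~ao~\cite{Va16} gave Anosov examples on $\TT^3$ whose disintegration is neither atomic nor Lebesgue. Viana, Yang~\cite{VY17} obtained stable examples, through an entropy criterion for maps derived from Anosov. Costa, Micena~\cite{CM17} gave an example with two-dimensional non-compact leaves.

\subsection{Center exponents of both signs}

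For compact leaves of higher dimension, Hirayama, Pesin~\cite{HP07} proved that absolute continuity fails if the sum of the center exponents is non-zero. The case when all center exponents vanish is studied in~\cite{AVW22}, by means of the invariance principle.

These results say nothing about a symplectic map with non-zero exponents. In the symplectic setting we take $\dim E^{ss}=\dim E^{uu}$, as usual. Then $E^c$ is a symplectic sub-bundle, orthogonal to $E^{ss}\oplus E^{uu}$, and so the center exponents come in pairs $\pm\lambda$. Such maps are abundant: see Marin~\cite{Ma16}, Liang, Marin, Yang~\cite{LMY18} and Berger, Carrasco~\cite{BC14}. If the entropy of volume exceeds the topological entropy of $A$ then atoms are easily excluded, in the spirit of~\cite{VY17}. The problem is to decide what happens when no such inequality is available.

\subsection{Statement of main results}

We say that $f$ \emph{preserves a center volume} if $Df$ preserves some continuous positive density on $E^c$. Every symplectic partially hyperbolic map does so: take $|\omega^{d/2}|$. By Pesin~\cite{Pe77}, the set of points without zero Lyapunov exponents is, up to zero volume, a countable union of ergodic components of positive volume. The normalized restriction of $\vol$ to one of them is called a \emph{hyperbolic component}.

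\begin{main}\label{main.noatoms}
Let $f$ be a fibered diffeomorphism that is symplectic or, more generally, preserves a center volume. Then every hyperbolic component $\mu$ satisfies
$$
h_\mu(f)>h_{\pi_*\mu}(A).
$$
Moreover, there is $\kappa>0$ such that, for $\mu$-almost every $x$, the measure $\mu_x^c$ vanishes on every set of Hausdorff dimension less than $\kappa$. In particular, it has no atoms.
\end{main}

The center volume cannot be dropped from the hypotheses. If $f_1$ is one of the maps in~\cite{SW00}, then $f_1\times f_1^{-1}$ is fibered, has center exponents $\pm\lambda\neq0$, and has atomic disintegration.

The second theorem deals with the opposite end of the range of dimensions. Write $J_n^{uu}(x)=|\det Df^n\mid E^{uu}_x|$ and $J_n^{ss}(x)=|\det Df^n\mid E^{ss}_x|$.

\begin{main}\label{main.rigidity}
Let $f$ be a fibered diffeomorphism for which $\vol$ is ergodic. Assume that $f$ preserves a center volume or is accessible. The following are equivalent:
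\begin{itemize}
\item[(a)] the disintegration of $\vol$ is not singular;
\item[(b)] the disintegration of $\vol$ is Lebesgue;
\item[(c)] the ratios $J_n^{uu}(x)/J_n^{uu}(x')$ and $J_n^{ss}(x)/J_n^{ss}(x')$ are bounded, uniformly over $n\ge1$ and over all pairs $x,x'$ in the same center leaf.
\end{itemize}
If $\vol$ has no zero Lyapunov exponents, they are also equivalent to
\begin{itemize}
\item[(d)] $\dim\vol_x^c=d$ for almost every $x$.
\end{itemize}
\end{main}

Rigidity results of this type were obtained in~\cite{AVW22}, for circle leaves or vanishing center exponents, and by Damjanovi\'c, Xu~\cite{DX17}, under bunching and conformality assumptions. Our proof starts from the entropy criterion of Tahzibi, Yang~\cite{TY19}.

The two theorems give a symplectic counterpart to the dichotomy of~\cite{AVW22}, in every center dimension. Singular continuous measures take the place of atoms.

\begin{maincor}\label{main.dichotomy}
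Let $f$ be a fibered symplectic diffeomorphism for which $\vol$ is ergodic and has no zero exponents. Then the disintegration of $\vol$ is either Lebesgue, or singular continuous with
$$
0<\dim\vol_x^c<d .
$$
In any $C^r$ open set of such symplectic maps, $2\le r\le\infty$, the second alternative holds on an open and dense subset.
\end{maincor}

\begin{maincor}\label{main.example}
Let $A\in SL(2,\ZZ)$ be hyperbolic, $S$ be a closed surface with an area form, and $2\le r<\infty$. There is a neighborhood of $A\times\id$ in the space of $C^r$ symplectic diffeomorphisms of $\TT^2\times S$ such that, on an open and dense subset of it, the disintegration of volume is singular continuous with $0<\dim\vol_x^c<2$. The same holds on an open set of $C^r$ volume-preserving diffeomorphisms having $A\times\id$ in its closure.
\end{maincor}

The main step is Theorem~\ref{t.pairs}, which produces two different typical orbits that lie in the same center leaves and are asymptotic in both time directions. Such pairs are the analogue of the \emph{diamonds} of symbolic dynamics, whose presence makes a factor map lower the entropy (see \cite[Chapter~8]{LM95}). We find them by recurrence in one periodic center leaf. The use of recurrence to look for homoclinic orbits goes back to Poincar\'e, and Takens~\cite{Ta72} completed it with a $C^1$ perturbation. Here no perturbation is needed, because we apply recurrence to positive measure families of invariant manifolds.

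Two questions are left open. We do not know whether a fibered symplectic map with some zero center exponent can have atomic disintegration. Nor do we know whether Theorem~\ref{main.noatoms} extends to $C^r$ generic volume-preserving fibered maps with center exponents of both signs.

\section{Entropy and dimension along the center foliation}

Throughout, $f$ is fibered. We denote by $\vol_L$ the volume of a submanifold $L$, and by $\cF^*_r(x)$ the ball of radius $r$ around $x$ in the leaf $\cF^*(x)$. For numbers, functions or measures, $X\asymp Y$ means $C^{-1}Y\le X\le CY$. Constants $C$ never depend on the number $n$ of iterates.

\subsection{Absolute continuity}\label{ss.ac}

The invariant bundles are H\"older continuous, so the leaves of $\cF^c$, $\cF^{cs}$ and $\cF^{cu}$ are uniformly $C^{1+\theta}$ for some $\theta>0$. We use the following classical facts, and their counterparts for $\cF^{uu}$.
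\begin{itemize}
\item[(AC1)] Local holonomies of $\cF^{ss}$ have Jacobians bounded away from zero and infinity. If $\Sigma$ is a local center-unstable leaf, then the measure
$\int_\Sigma\vol_{\cF^{ss}_r(x)}\,d\vol_\Sigma(x)$ is $\asymp\vol$ on $\bigcup_{x\in\Sigma}\cF^{ss}_r(x)$.
\item[(AC2)] The same holds inside each center-stable leaf, with center leaves as transversals and with the volume of the center-stable leaf in the place of $\vol$.
\end{itemize}
See Brin, Pesin~\cite{BP74} and Pugh, Shub~\cite{PS72}. The proof of (AC1) needs only $C^{1+\theta}$ regularity, so it also gives (AC2); compare~\cite{AVW22}.

Let $\mu$ be a hyperbolic component. Its basin (the set of points whose forward time averages converge to $\mu$) coincides with the corresponding ergodic component, up to zero volume. Denote by $W^s(x)$ and $W^u(x)$ the Pesin stable and unstable manifolds. They are sub-foliated by $\cF^{ss}$ and $\cF^{uu}$, respectively.

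By an \emph{unstable family} we mean a compact family $\cD$ of pairwise disjoint $C^1$ disks, obtained from the local unstable manifolds of the points in a Pesin block by applying a fixed iterate of $f$ and passing to sub-disks. The block is taken inside the basin of $\mu$. We write $|\cD|$ for the union of the disks. \emph{Stable families} are defined in the same way. We need three facts, for which we refer to \cite{Pe77}, \cite{Ka80} and \cite{BP07}.
\begin{itemize}
\item[(P1)] The holonomy of a stable or unstable family between two transversals preserves the Lebesgue class. Its Jacobian tends uniformly to $1$ when one transversal tends to the other in the $C^1$ topology. A subset of $|\cD|$ has zero volume if and only if it has zero volume in the disk through almost every point of the trace of $\cD$ on a transversal.
\item[(P2)] If $\mu(X)=1$ then, for $\mu$-almost every $x$, the union of the manifolds $W^s(x')$ over $x'\in X\cap W^u(x)$ has positive volume.
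\item[(P3)] There are a hyperbolic periodic point $p$, an unstable family and a stable family, both filling positive volume, such that every disk in the first family crosses $W^s(p)$ transversely and every disk in the second one crosses $W^u(p)$ transversely.
\end{itemize}
Here (P1) is Pesin's absolute continuity theorem \cite[Section~8.6]{BP07}, (P2) is a consequence of it, and (P3) follows from Katok's closing lemma.

\subsection{Center entropy}

Let $\mu$ be ergodic, $\nu=\pi_*\mu$, and $\cC$ be the partition into center leaves. Define the \emph{center entropy} by
$$
h^c(\mu)=h_\mu(f)-h_\nu(A).
$$
By the Abramov--Rokhlin formula, $h^c(\mu)$ is the supremum of
$$
h^c(\mu,\cP)=H_\mu\Big(\cP\;\Big|\;\cC\vee\bigvee_{j\ge1}f^j\cP\Big)
$$
over finite partitions $\cP$. The supremum is approached along any sequence of partitions whose diameters go to zero. Writing $\cP^n=\bigvee_{j=0}^{n-1}f^{-j}\cP$, the conditional Shannon--McMillan--Breiman theorem states that
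\begin{equation}\label{eq.smb}
\lim_n-\frac1n\log\mu_x^c\big(\cP^n(x)\big)=h^c(\mu,\cP)\quad\text{for $\mu$-almost every $x$.}
\end{equation}
See \cite{Do11} for both results. The next lemma is a relative of the zero entropy criterion for expanding foliations in~\cite[Section~2]{VY17}.

\begin{lemma}\label{l.zero}
Let $\mu$ be a hyperbolic component with $h^c(\mu)=0$. Then some full $\mu$-measure set contains no pair of distinct points $y,z$ with $\pi(y)=\pi(z)$ and $y\in W^u(z)$.
\end{lemma}

\begin{proof}
By Ledrappier, Strelcyn~\cite{LS82}, there is a measurable partition $\xi$ such that $f^{-1}\xi$ refines $\xi$, the partition $\bigvee_{n\ge0}f^{-n}\xi$ is the partition into points, and
\begin{equation}\label{eq.exhaust}
\bigcup_{n\ge0}f^n\big(\xi(f^{-n}(z))\big)=W^u(z)\quad\text{for $\mu$-almost every $z$.}
\end{equation}
Let $\zeta=\xi\vee\cC$. If a finite partition $\cP$ is coarser than $f^{-1}\zeta$, then $f^j\cP$ is coarser than $\zeta$ for every $j\ge1$. Hence $H_\mu(\cP\mid\zeta)\le h^c(\mu,\cP)=0$. As $\cP$ is arbitrary, $f^{-1}\zeta=\zeta$ modulo zero. So $\zeta=\bigvee_{n\ge0}f^{-n}\zeta$ is the partition into points.

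Take an invariant full measure set on which $\zeta$ separates points and \eqref{eq.exhaust} holds. If $y,z$ belong to it, $\pi(y)=\pi(z)$ and $y\in W^u(z)$, then $f^{-n}(y)\in\zeta(f^{-n}(z))$ for some $n$. Thus $y=z$.
\end{proof}

\subsection{Center entropy and dimension}

Let $e^L$ be a Lipschitz constant for both $f$ and $f^{-1}$, and put
$$
\lambda^{uu}=\int\log J_1^{uu}\,d\vol\quand\lambda^{ss}=-\int\log J_1^{ss}\,d\vol .
$$

\begin{proposition}\label{p.dimension}
\begin{itemize}
\item[(a)] If $\mu$ is ergodic and absolutely continuous, then almost every $\mu_x^c$ vanishes on sets of Hausdorff dimension less than $h^c(\mu)/L$.
\item[(b)] If $\vol$ is ergodic and $\nu=\pi_*\vol$, then almost everywhere
$$
\dim\vol_x^c\le d-\frac{h_\nu(A)-\min\{\lambda^{uu},\lambda^{ss}\}}{L}.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cP$ be a finite partition with piecewise smooth boundaries. By the Borel--Cantelli lemma, for almost every $x$ there is $c(x)>0$ such that the distance from $f^j(x)$ to $\partial\cP$ exceeds $c(x)(j+1)^{-2}$ for every $j\ge0$. So $\cP^n(x)$ contains the ball of radius $c(x)n^{-2}e^{-nL}$ around $x$. By \eqref{eq.smb},
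$$
\liminf_{r\to0}\frac{\log\mu_x^c(B(x,r))}{\log r}\ge\frac{h^c(\mu,\cP)}{L}.
$$
Letting the diameter of $\cP$ go to zero and using the mass distribution principle, we get (a).

For (b), write $h=h_{\vol}(f)$ and $h^c=h^c(\vol)$. Denote by $B_n(x,\delta)$ the dynamical ball of length $n$. Fix $\vep>0$, then a small $\delta>0$, and then $\cP$ with diameter less than $\delta$. Let $X_k$ be the set of points $x$ such that, for all $n\ge k$,
\begin{gather*}
\vol_x^c(\cP^n(x))\ge e^{-n(h^c+\vep)},\qquad \vol(B_n(x,4\delta))\le e^{-n(h-\vep)},\\
J_n^{uu}\le e^{n(\lambda^{uu}+\vep)}\ \text{ on }B_n(x,4\delta).
\end{gather*}
If $\delta$ is small, $\bigcup_kX_k$ has full volume. This follows from \eqref{eq.smb}, the theorem of Brin, Katok~\cite{BK83} and the ergodic theorem.

Let $x\in X_k$ and $n\ge k$, and put $E=B_n(x,2\delta)\cap\cF^c(x)$. Attach to each $y\in E$ the disk $f^{-n}(\cF^{uu}_\delta(f^n(y)))$, whose volume is $\asymp1/J_n^{uu}(y)$ by bounded distortion. Then attach a strong-stable disk of radius $\delta$ to each point obtained. The resulting set lies in $B_n(x,4\delta)$. So (AC1) and (AC2) give
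$$
\vol_{\cF^c(x)}(E)\le Ce^{-n(h-\lambda^{uu}-2\vep)}.
$$
Put $r_n=\delta e^{-nL}$. The set $E$ contains the $r_n$-neighborhood of $\cP^n(x)\cap\cF^c(x)$ inside the leaf. Hence $\cP^n(x)\cap\cF^c(x)$ is covered by $Cr_n^{-d}\vol_{\cF^c(x)}(E)$ balls of radius $r_n$.

On any center leaf, $X_k$ meets at most $e^{n(h^c+\vep)}$ elements of $\cP^n$. Since $h-h^c=h_\nu(A)$, the intersection of $X_k$ with the leaf is covered by
$$
Cr_n^{-d}e^{-n(h_\nu(A)-\lambda^{uu}-3\vep)}
$$
balls of radius $r_n$. So its dimension is at most $d-(h_\nu(A)-\lambda^{uu}-3\vep)/L$. Take the union over $k$ and let $\vep\to0$. The same argument for $f^{-1}$ gives the bound with $\lambda^{ss}$.
\end{proof}

\section{Homoclinic pairs in center leaves}

This section is devoted to the following result.

\begin{theorem}\label{t.pairs}
Let $f$ and $\mu$ be as in Theorem~\ref{main.noatoms}. Every full $\mu$-measure set contains distinct points $y,z$ such that $\pi(y)=\pi(z)$ and $y\in W^u(z)\cap W^s(z)$.
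\end{theorem}

Both orbits will go from an unstable disk $D^u$ to a stable disk $D^s$ in the same number of steps, staying close to a periodic center leaf. The orbit of $y$ spends all that time near a saddle point of the leaf, whereas the orbit of $z$ leaves the saddle and comes back.

\subsection{A periodic leaf}\label{ss.leaf}

The center exponents of $\mu$ are non-zero and their sum is zero, so both signs occur. Let $p$ be as in (P3). It has the same index as $\mu$. For the constructions that follow we replace $f$ by an iterate, so that $f(p)=p$. Put
$$
N=\cF^c(p)\quand g=f\mid N .
$$
Then $p$ is a saddle of $g$. The center volume defines a finite $g$-invariant measure $m\asymp\vol_N$.

Fix a small $r>0$ and consider
$$
\Sigma^s=\bigcup_{x\in N}\cF_r^{ss}(x)\quand\Sigma^u=\bigcup_{x\in N}\cF_r^{uu}(x).
$$
These are neighborhoods of $N$ in its center-stable and center-unstable leaves. Let $\pi^s:\Sigma^s\to N$ and $\pi^u:\Sigma^u\to N$ be the natural projections. For functions $\varphi$ on $\Sigma^s$ and $\psi$ on $\Sigma^u$, define functions on $N$ by
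$$
\bar\varphi(x)=\int_{\cF_r^{ss}(x)}\varphi\quand\bar\psi(x)=\int_{\cF_r^{uu}(x)}\psi .
$$
By (AC2), for non-negative functions,
\begin{equation}\label{eq.bar}
\pi^s_*(\varphi\vol_{\Sigma^s})\asymp\bar\varphi\,m\quand\pi^u_*(\psi\vol_{\Sigma^u})\asymp\bar\psi\,m .
\end{equation}

Let $R\subset B$ be a neighborhood of $\pi(p)$ with local product structure, much smaller than the expansivity constant of $A$, and let $U=\pi^{-1}(R)$. If $R$ is small, we have continuous projections
$$
a:U\to\Sigma^s\quand b:U\to\Sigma^u
$$
along the local leaves of $\cF^{uu}$ and $\cF^{ss}$, respectively. They commute with $f$ along orbit segments contained in $U$.

We use the terminology of Appendix~\ref{app.saddle}: boxes around a saddle, their axes, horizontal and vertical disks, and the set $Q_n$ of points that stay in a box $Q$ up to time $n$. The point $p$ is a hyperbolic fixed point in each of $M$, $\Sigma^s$, $\Sigma^u$ and $N$. Choose a box $Q\subset U$ in $M$. Choose boxes $Q^s\subset\Sigma^s$ and $Q^u\subset\Sigma^u$ contained in $Q$. Choose a box $Q^c\subset N$ contained in the relative interiors of $Q^s$ and $Q^u$. Take $0<\rho<r$ such that the $3\rho$-neighborhood of $N$ lies in $U$.

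Next, take an open ball $O$ around $p$, with closure in the interior of $Q$. We take it so small that the points of $O\cap\Sigma^s$ and $O\cap\Sigma^u$ are within distance $\rho$ of $N$ along strong leaves, that they lie in $Q^s$ and $Q^u$, and that for every $n$:
\begin{itemize}
\item[(O1)] if $w\in O\cap\Sigma^s$ and $\pi^s(w)\in Q_n^c$, then $w\in Q_n^s$;
\item[(O2)] if $w\in Q_n^s$ and both $w$ and $f^n(w)$ lie in $O$, then $\pi^s(w)\in Q_n^c$.
\end{itemize}
The first condition holds because $f^j(w)$ stays close to $g^j(\pi^s(w))$. The second one holds because an orbit segment in a box stays close to the saddle if its endpoints are close to the saddle. We also require the corresponding conditions for $f^{-1}$ on $\Sigma^u$.

Finally, iterate the two families in (P3) and use the inclination lemma. This gives an unstable family $\cD^u$ of horizontal disks of $Q$ and a stable family $\cD^s$ of vertical disks of $Q$ whose traces
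$$
T^u=|\cD^u|\cap W^s_{loc}(p)\quand T^s=|\cD^s|\cap W^u_{loc}(p)
$$
on the axes of $Q$ are compact subsets of $O$. By (P1), the traces have positive Lebesgue measure in the axes.

\subsection{Main proposition}

\begin{proposition}\label{p.main}
There are $n\ge1$ and a positive volume set $Z$ such that every $z\in Z$ satisfies:
\begin{itemize}
\item[(a)] $z\in|\cD^u|$ and $f^n(z)\in|\cD^s|$;
\item[(b)] $f^j(z)\in U$ for $0\le j\le n$;
\item[(c)] $z\notin Q_n$.
\end{itemize}
\end{proposition}

For the proof we project the two families to $N$. Define
$$
H=|\cD^u|\cap\Sigma^s\cap O,\qquad V=|\cD^s|\cap\Sigma^u\cap O,\qquad
\alpha=\overline{\one_H},\qquad\beta=\overline{\one_V}.
$$
Thus $\alpha$ and $\beta$ are bounded non-negative functions on $N$. We first show that their correlations under $g$ do not go to zero. Then we transfer this fact from $g$ to $f$. In both steps we use the strong holonomies only through their Jacobians, and that is why no bunching condition is needed.

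\subsection{Auxiliary lemmas}

\begin{lemma}\label{l.overlap}
$\int\alpha\cdot(\beta\circ g^n)\,dm>0$ for every large $n$.
\end{lemma}

\begin{proof}
Let $J$ be the unstable Jacobian of $g$ at $p$. It is also the unstable Jacobian of $f\mid\Sigma^s$. Since $|\det Dg(p)|=1$, it is the unstable Jacobian of $g^{-1}$ and of $f^{-1}\mid\Sigma^u$ as well. Put
$$
\lambda_n=J^n\,m\mid Q_n^c\quand\lambda_n^s=J^n\vol_{\Sigma^s}\mid Q_n^s .
$$
We claim that
\begin{equation}\label{eq.lower}
\liminf_n\int\alpha\,d\lambda_n>0,
\end{equation}
and that for each $\vep>0$ there is a continuous function $\alpha_\vep$ on $N$ with
\begin{equation}\label{eq.approx}
0\le\alpha_\vep\le C\quand\limsup_n\int|\alpha-\alpha_\vep|\,d\lambda_n\le C\vep,
\end{equation}
where $C$ does not depend on $\vep$.

Let $\Gamma_n(s,u)$ be the parametrization of $Q_n^s$ given by Lemma~\ref{l.saddle}(b). In these coordinates $\lambda_n^s$ is comparable to Lebesgue measure. The stable axis of $Q^s$ is a neighborhood of $T^u$ in $W^s_{loc}(p)$. The disks $\Gamma_n(\cdot,u)$ converge to that axis in the $C^1$ topology, uniformly in $u$. So they are transversals to $\cD^u$ in $M$. Consider the slices
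$$
H_{n,u}=\{s:\Gamma_n(s,u)\in H\}.
$$
For large $n$, the slice $H_{n,u}$ is contained in an arbitrarily small neighborhood of the compact set $T^u$. It also contains the holonomy image of $T^u$, whose measure tends to that of $T^u$, by (P1). Therefore,
\begin{equation}\label{eq.slices}
\one_{H_{n,u}}\to\one_{T^u}\ \text{ in $L^1(ds)$, uniformly in $u$.}
\end{equation}

If $u$ lies in a fixed small ball around $0$ and $n$ is large, then $f^n(\Gamma_n(s,u))\in O$ for all $s$. By \eqref{eq.slices} and (O2), the $\lambda_n^s$-measure of $H\cap(\pi^s)^{-1}(Q_n^c)$ is bounded away from zero. By \eqref{eq.bar}, this gives \eqref{eq.lower}.

Now take a continuous $\chi:\Sigma^s\to[0,1]$, supported in $O$, whose restriction to the stable axis is $\vep$-close to $\one_{T^u}$ in $L^1$. By \eqref{eq.slices}, $\limsup_n\int|\one_H-\chi|\,d\lambda_n^s\le C\vep$. By (O1) and \eqref{eq.bar}, the function $\alpha_\vep=\bar\chi$ satisfies \eqref{eq.approx}. This proves the claim.

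Apply the same argument to $f^{-1}$, and use that $g$ preserves $m$. We get continuous functions $0\le\beta_\vep\le C$ such that
$$
\liminf_n\int\beta\circ g^n\,d\lambda_n>0\quand\limsup_n\int|\beta-\beta_\vep|\circ g^n\,d\lambda_n\le C\vep .
$$
By Lemma~\ref{l.saddle}(c), applied with one of the two functions equal to $1$, there is $c>0$ with the following property. For all small $\vep$, the integral of $\alpha_\vep$ over the stable axis of $Q^c$ and the integral of $\beta_\vep$ over the unstable axis are at least $c$. Applying Lemma~\ref{l.saddle}(c) to the pair $\alpha_\vep,\beta_\vep$, we conclude that
$$
\liminf_n\int\alpha\cdot(\beta\circ g^n)\,d\lambda_n\ge C^{-1}c^2-C\vep .
$$
The right-hand side is positive when $\vep$ is small.
\end{proof}

So far we have only counted orbits that stay near the saddle, and their measure is exponentially small. Recurrence improves this to a definite amount.

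\begin{lemma}\label{l.recurrence}
$\limsup_n\int\alpha\cdot(\beta\circ g^n)\,dm>0$.
\end{lemma}

\begin{proof}
Let $\alpha^*$ and $\beta^*$ be the conditional expectations of $\alpha$ and $\beta$ on the $\sigma$-algebra of $g$-invariant sets. By the mean ergodic theorem, the Ces\`aro averages of the sequence converge to $\int\alpha^*\beta^*\,dm$. We have $\alpha^*>0$ almost everywhere on $\{\alpha>0\}$. For every $n$, we also have $\beta^*>0$ almost everywhere on $\{\beta\circ g^n>0\}$. So the limit is positive, by Lemma~\ref{l.overlap}.
\end{proof}

Define a measure $P_n$ on $M$ by
$$
\int\phi\,dP_n=\int_{O\cap\Sigma^s}\Big(\int_{\cF_\rho^{uu}(f^n(w))}\phi\circ f^{-n}\Big)\,d\vol_{\Sigma^s}(w).
$$
It is carried by the union $U_n$ of the disks $f^{-n}(\cF^{uu}_\rho(f^n(w)))$, $w\in O\cap\Sigma^s$. If $z$ belongs to the disk of $w$, then $a(z)=w$. Moreover, $f^j(z)$ is within $2\rho$ of $N$, and so lies in $U$, for $0\le j\le n$. By (AC1),
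\begin{equation}\label{eq.density}
P_n\asymp J_n^{uu}\cdot\vol\mid U_n .
\end{equation}

\begin{lemma}\label{l.marginals}
$a_*P_n\le C\vol_{\Sigma^s}$ and $(b\circ f^n)_*P_n\le C\vol_{\Sigma^u}$ for all $n$.
\end{lemma}

\begin{proof}
The first inequality is clear from the definition. For $z\in U_n$ we have $b(f^n(z))=f^n(b(z))$. Also, $J_n^{uu}(z)\asymp J_n^{uu}(b(z))$, since the two points lie in the same local strong-stable leaf. So, for $E\subset\Sigma^u$, the relation \eqref{eq.density} and (AC1) give
$$
P_n\{z:b(f^n(z))\in E\}\le C\int_{f^{-n}(E)}J_n^{uu}\,d\vol_{\Sigma^u}.
$$
As $f$ preserves a center volume, the Jacobian of $f^n$ along $E^c\oplus E^{uu}$ is $\asymp J_n^{uu}$. Thus the right-hand side is at most $C\vol_{\Sigma^u}(E)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.main}}

Consider measurable functions $\varphi:\Sigma^s\to[0,1]$ and $\psi:\Sigma^u\to[0,1]$ vanishing outside $O$. Put
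$$
I_n(\varphi,\psi)=\int(\varphi\circ a)\,(\psi\circ b\circ f^n)\,dP_n\quand
K_n(\varphi,\psi)=\int\bar\varphi\cdot(\bar\psi\circ g^n)\,dm .
$$
We claim that there is $c_0>0$, independent of $\varphi$ and $\psi$, such that
\begin{equation}\label{eq.transfer}
\liminf_n\big[I_n(\varphi,\psi)-c_0K_n(\varphi,\psi)\big]\ge0 .
\end{equation}

Suppose first that $\varphi$ and $\psi$ are continuous, with compact support in $O$. The function
$$
\Psi(x)=\int_{\cF_\rho^{uu}(x)}\psi\circ b
$$
is continuous near $N$ and coincides with $\bar\psi$ on $N$. The distance from $f^n(w)$ to $g^n(\pi^s(w))$ goes to zero, uniformly in $w\in\Sigma^s$. Hence
$$
I_n(\varphi,\psi)=\int\varphi\cdot(\Psi\circ f^n)\,d\vol_{\Sigma^s}
=\int\varphi\cdot(\bar\psi\circ g^n\circ\pi^s)\,d\vol_{\Sigma^s}+o(1).
$$
So \eqref{eq.transfer} follows from \eqref{eq.bar} in this case.

Both $I_n$ and $K_n$ are Lipschitz in $(\varphi,\psi)$ for the $L^1$ norms, with constants independent of $n$. For $I_n$ this is Lemma~\ref{l.marginals}. For $K_n$ it follows from \eqref{eq.bar} and the invariance of $m$. Thus \eqref{eq.transfer} extends to measurable functions by approximation.

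Take $\varphi=\one_H$ and $\psi=\one_V$. By Lemma~\ref{l.recurrence}, the sets
$$
Z_n=\{z\in U_n:a(z)\in H\text{ and }b(f^n(z))\in V\}
$$
satisfy $\limsup_nP_n(Z_n)>0$.

On the other hand, $P_n(Q_n)\to0$. Indeed, a point $z\in Q_n\cap U_n$ is exponentially close both to $W^s_{loc}(p)$ and to $a(z)$. So $a(z)$ lies in a shrinking neighborhood of $W^s_{loc}(p)$. This axis is a compact set of zero volume in $\Sigma^s$, because $p$ has an expanding center direction. Now use the first part of Lemma~\ref{l.marginals}.

So there are arbitrarily large $n$ for which $Z=Z_n\setminus Q_n$ has positive $P_n$-measure. By \eqref{eq.density}, it has positive volume. Properties (b) and (c) hold by construction. For (a), note that $a(z)$ lies in $D^u\cap O$ for some $D^u\in\cD^u$, and $z$ is exponentially close to $a(z)$ along $\cF^{uu}$. The disk $D^u$ is sub-foliated by $\cF^{uu}$ and its boundary is far from $O$. Hence $z\in D^u$ if $n$ is large. In the same way, $f^n(z)$ lies in the disk of $\cD^s$ through $b(f^n(z))$. This completes the proof of Proposition~\ref{p.main}.

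\subsection{Proof of Theorem~\ref{t.pairs}}

Let $n$ and $Z$ be as in Proposition~\ref{p.main}. Given $z\in Z$, let $D^u\in\cD^u$ and $D^s\in\cD^s$ be the disks that contain $z$ and $f^n(z)$. By Lemma~\ref{l.saddle}(a), there is a unique point
$$
y(z)\in D^u\cap f^{-n}(D^s)\cap Q_n,
$$
and the intersection is transverse there. We have $y(z)\ne z$, because $z\notin Q_n$. The two points lie in the same unstable manifold and in the same stable manifold. Both belong to the basin of $\mu$.

They also lie in the same center leaf. The set $\pi(D^u)$ is connected and is contained in the intersection of $R$ with a single unstable leaf of $A$. That intersection is a countable union of plaques, so $\pi(D^u)$ lies in one plaque. Similarly, $\pi(D^s)$ lies in one stable plaque of $R$. Thus $A^j(\pi(y(z)))$ and $A^j(\pi(z))$ are close for $j\le0$ and for $j\ge n$. For $0\le j\le n$ they are both in $R$. By expansivity, $\pi(y(z))=\pi(z)$.

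It remains to see that both points can be taken in a given full measure set. Let $\Omega$ be the set of all points where some $D^u\in\cD^u$ meets some $f^{-n}(D^s)$, $D^s\in\cD^s$, transversely. Let $\tau:\Omega\to T^u\times T^s$ assign to each such point the traces of its two disks. We claim that for every Borel set $E\subset\Omega$,
\begin{equation}\label{eq.null}
\vol(E)=0\quad\Leftrightarrow\quad\tau(E)\text{ has zero Lebesgue measure.}
\end{equation}
Near any point of $\Omega$, each nearby disk of $\cD^u$ meets each nearby disk of $f^{-n}(\cD^s)$ exactly once. Countably many such neighborhoods cover $\Omega$, so we may suppose that $E$ lies in one of them. By (P1) for $\cD^u$, we have $\vol(E)=0$ if and only if $E\cap D^u$ has zero volume in $D^u$ for almost every $D^u$. By (P1) for $f^{-n}(\cD^s)$, the set $E\cap D^u$ has zero volume in $D^u$ if and only if the corresponding subset of $T^s$ has zero measure. Then \eqref{eq.null} follows from Fubini's theorem.

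Almost every $z\in Z$ belongs to $\Omega$. Indeed, vectors tangent to $D^u$ are exponentially contracted in the past, and vectors tangent to $f^{-n}(D^s)$ are exponentially contracted in the future. At a Lyapunov regular point no non-zero vector has both properties, and the two dimensions are complementary.

Now let $X$ be a Borel set with $\mu(X)=1$, and let $E$ be the set of points of $\Omega\setminus X$ in the basin of $\mu$. Then $\vol(E)=0$. By \eqref{eq.null}, the set $\tau^{-1}(\tau(E))$ has zero volume too. Pick $z\in Z\cap\Omega$ outside it. Since $\tau(y(z))=\tau(z)$, neither $z$ nor $y(z)$ is in $E$. So both are in $X$, and Theorem~\ref{t.pairs} is proved.

\subsection{Proof of Theorem~\ref{main.noatoms}}

Theorem~\ref{t.pairs} and Lemma~\ref{l.zero} give $h^c(\mu)>0$. By Proposition~\ref{p.dimension}(a), the second assertion holds with $\kappa=h^c(\mu)/L$.

\section{Lebesgue disintegration}

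In this section $\vol$ is ergodic and $\nu=\pi_*\vol$. In particular, $A$ is transitive.

\subsection{Holonomy invariance}

Let $m_x^u$ be the measure on $\cF^{uu}(x)$ whose density with respect to the leaf volume is
$$
y\mapsto\prod_{j\ge1}\frac{J_1^{uu}(f^{-j}(x))}{J_1^{uu}(f^{-j}(y))}.
$$
It depends continuously on $x$, on compact parts of the leaves. It changes by a constant factor when $x$ moves in its leaf, and
\begin{equation}\label{eq.canonical}
m^u_{f^n(x)}=J_n^{uu}(x)\,f^n_*m_x^u .
\end{equation}
Up to normalization, these are the conditional measures of $\vol$ along $\cF^{uu}$. Let $\Theta^u(x)$ be the measure $\pi_*m_x^u$ on the unstable leaf of $\pi(x)$, considered up to a constant factor. Define $\Theta^s(x)$ in the same way, using $f^{-1}$.

Fix a Markov partition for $A$ and lift its unstable plaques to the leaves of $\cF^{uu}$. The entropy of $\vol$ along $\cF^{uu}$ equals $\lambda^{uu}$. So Theorem~A of Tahzibi, Yang~\cite{TY19} gives the following. We have $h_\nu(A)\ge\lambda^{uu}$. If equality holds then, for almost every $x$, the conditional measure of $\vol$ on the lifted plaque of $x$ projects to the conditional measure of $\nu$ on the plaque of $\pi(x)$. The same is true for $f^{-1}$, with $\lambda^{ss}$ in the place of $\lambda^{uu}$.

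\begin{lemma}\label{l.typical}
Suppose that $h_\nu(A)=\lambda^{uu}=\lambda^{ss}$. There is a full volume set $X$ such that:
\begin{itemize}
\item[(a)] if $x,x'\in X$ lie in the same center-unstable leaf then $\Theta^u(x)=\Theta^u(x')$, and if they lie in the same center-stable leaf then $\Theta^s(x)=\Theta^s(x')$;
\item[(b)] if $x\in X$ then almost every point of $\cF^{uu}(x)$ and of $\cF^{ss}(x)$ is in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
By the result just quoted, there is an invariant full volume set $X_0$ such that, for $x\in X_0$, the restriction of $\Theta^u(x)$ to the Markov plaque of $\pi(x)$ depends only on that plaque. The measure $\nu$ is ergodic and has full support, so it does not charge the boundary of the Markov partition. By recurrence, we may suppose that $A^{-n}(\pi(x))$ is at a definite distance from that boundary for infinitely many $n$. Then any compact subset of the unstable leaf of $\pi(x)$ is mapped by some $A^{-n}$ inside a single plaque. Together with \eqref{eq.canonical}, this gives the first half of (a) on $X_0$. Reducing $X_0$, we get the second half as well.

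Let $X_{j+1}$ be the set of $x\in X_j$ such that almost every point of $\cF^{uu}(x)$ and of $\cF^{ss}(x)$ is in $X_j$. These sets have full volume, by (AC1). Take $X=\bigcap_jX_j$.
\end{proof}

Every $su$-path in $B$ starting at $\pi(x)$ lifts to a unique $su$-path starting at $x$. Write $x\sim x'$ if $\pi(x)=\pi(x')$ and, for every $su$-path in $B$ starting at that point, the endpoints $y,y'$ of its two lifts satisfy
$$
\Theta^u(y)=\Theta^u(y')\quand\Theta^s(y)=\Theta^s(y').
$$
This is an equivalence relation. It is invariant under $f$ and under the strong holonomies between center leaves. It is also closed in $M\times M$, because $su$-paths can be continued to nearby starting points and $\Theta^u$, $\Theta^s$ are continuous. Let $[x]$ denote the class of $x$.

\begin{lemma}\label{l.classes}
In the setting of Lemma~\ref{l.typical}, every $x\in X$ satisfies
$$
X\cap\cF^c(x)\subset[x],\qquad X\cap\cF^{cu}(x)\subset\cF^{uu}([x]),\qquad X\cap\cF^{cs}(x)\subset\cF^{ss}([x]).
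$$
\end{lemma}

\begin{proof}
Let $x,x'\in X$ be in the same center-unstable leaf. By Lemma~\ref{l.typical}, for $\Theta^u(x)$-almost every $t$ in the unstable leaf of $\pi(x)$, the lifts of $t$ to $\cF^{uu}(x)$ and $\cF^{uu}(x')$ are both in $X$. Such points $t$ are dense in that leaf. The same holds with stable leaves instead.

Suppose that $\pi(x)=\pi(x')$. Using the previous remark one leg at a time, we can approximate any $su$-path from $\pi(x)$ by $su$-paths whose two lifts have all their corners in $X$. At the endpoints of these lifts $\Theta^u$ and $\Theta^s$ agree. Passing to the limit, we get $x\sim x'$. This is the first inclusion.

For the second one, take any $t$ as in the first paragraph. Its two lifts are equivalent, by the first inclusion. By holonomy invariance, $\cF^{uu}(x')$ meets $[x]$. The third inclusion is analogous.
\end{proof}

\subsection{Proof of Theorem~\ref{main.rigidity}}

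It is clear that (b) implies (a) and (d). We prove that (c) follows from (a), and also from (d) when there are no zero exponents. Then we prove that (c) implies (b).

Under either (a) or (d) we have $\dim\vol_x^c=d$. Proposition~\ref{p.dimension}(b) gives $h_\nu(A)\le\min\{\lambda^{uu},\lambda^{ss}\}$, and so $h_\nu(A)=\lambda^{uu}=\lambda^{ss}$. Thus Lemma~\ref{l.classes} applies.

We claim that $[x]$ has positive volume in $\cF^c(x)$ for a positive volume set of points $x$. Under (a) this is immediate, since $[x]$ contains $X\cap\cF^c(x)$ and so carries $\vol_x^c$. Suppose now that there are no zero exponents. If $x\in X$ and $x'\in X\cap W^u(x)$, then Lemma~\ref{l.classes} and holonomy invariance give
$$
[x']\subset\cF^{uu}([x])\quand X\cap W^s(x')\subset\cF^{ss}([x']).
$$
By (P2), the set $\cF^{ss}(\cF^{uu}([x]))$ has positive volume for almost every $x$. The claim follows from (AC1) and (AC2).

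Next, we show that every class has positive volume in its leaf. If $f$ is accessible, this follows from the claim, holonomy invariance and (AC2). If $f$ preserves a center volume, let $v(x)$ be the center volume of $[x]$. The function $v$ is invariant, so it equals some constant $v_0>0$ almost everywhere. It is upper semi-continuous, because the relation is closed. Hence $v\ge v_0$ everywhere.

So each center leaf is the union of countably many pairwise disjoint closed classes. By Sierpi\'nski's theorem~\cite{Si18}, a compact connected metric space admits no non-trivial partition of this kind. Thus each leaf is a single class. In particular, for any $x,x'$ in the same center leaf,
$$
\pi_*m_x^u=c(x,x')\,\pi_*m_{x'}^u
$$
for some $c(x,x')>0$. The function $c$ is continuous on the compact set of such pairs, so it is bounded away from zero and infinity. By \eqref{eq.canonical},
$$
\frac{J_n^{uu}(x)}{J_n^{uu}(x')}=\frac{c(f^n(x),f^n(x'))}{c(x,x')}.
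$$
The same argument applies to $J_n^{ss}$. This proves (c).

Finally, assume (c). Let $G$ be a cylinder of length $n$ in an unstable Markov plaque of $A$, and let $G'$ and $G''$ be its lifts to two strong-unstable leaves. The map $f^n$ sends each lift onto a lifted plaque. By bounded distortion, $G'$ and its interior have volume $\asymp1/J_n^{uu}(y)$ for any $y\in G'$, and similarly for $G''$. By (c), the volume of $G'$ is at most $C$ times that of the interior of $G''$. Every open subset of the plaque is a countable union of cylinders with disjoint interiors. It follows that the measure class of $\Theta^u(x)$ depends only on $t=\pi(x)$. Call it $\Theta_t^u$, and define $\Theta_t^s$ likewise.

By (AC1), (AC2) and Fubini's theorem, near the fiber over any $t_0\in B$ the volume is equivalent to
$$
\int_{W^u_{loc}(t_0)}\int_{W^s_{loc}(t)}\vol_{\pi^{-1}(t')}\,d\Theta_t^s(t')\,d\Theta_{t_0}^u(t).
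$$
So its conditional measures are equivalent to the leaf volumes. This proves (b), and completes the proof of Theorem~\ref{main.rigidity}.

\subsection{Proof of Corollary~\ref{main.dichotomy}}

The dichotomy follows directly from Theorems~\ref{main.noatoms} and~\ref{main.rigidity}.

Let $\cO$ be the set of fibered maps having two hyperbolic periodic points in the same center leaf, with different averages of $\log J_1^{uu}$ along their orbits. Condition (c) of Theorem~\ref{main.rigidity} fails on $\cO$. The set $\cO$ is $C^1$ open. Indeed, the continuations of the two points project to $A$-orbits that stay close to each other, and so they remain in the same center leaf. We are left to approximate any $f$ as in the statement by symplectic maps in $\cO$.

By Theorem~\ref{main.noatoms}, $\vep=h^c(\vol)/4$ is positive. By Katok's horseshoe theorem (see \cite{Ka80} and the version in \cite{ACW21}), there is a hyperbolic basic set $\Lambda$ with entropy larger than $h_{\vol}(f)-\vep$, all of whose invariant measures are as close to $\vol$ as we like. The entropy function of $A$ is upper semi-continuous. So we may suppose that $A\mid\pi(\Lambda)$ has topological entropy less than $h_\nu(A)+\vep$.

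For infinitely many $n$, the map $f^n$ has more than $e^{n(h_{\vol}(f)-\vep)}$ fixed points in $\Lambda$. By expansivity, $A^n$ has fewer than $e^{n(h_\nu(A)+\vep)}$ fixed points in $\pi(\Lambda)$ for every large $n$. Hence some center leaf contains more than $e^{2n\vep}>n$ fixed points of $f^n$ in $\Lambda$. Two of them, $q$ and $q'$, lie on different orbits.

If the averages of $\log J_1^{uu}$ along these two orbits agree, compose $f$ with a symplectic map that is supported near $q$, fixes $q$, and has derivative $e^{-s}\id\oplus\id\oplus\,e^{s}\id$ on $E_q^{ss}\oplus E_q^c\oplus E_q^{uu}$. This can be done by a perturbation that tends to zero in $C^\infty$ as $s\to0$. For small $s\neq0$ the new map is in $\cO$.

\subsection{Proof of Corollary~\ref{main.example}}

All maps near $A\times\id$ are fibered and satisfy the pinching and bunching conditions of \cite{Ma16,LMY18}. We use the following results about them.
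\begin{enumerate}
\item Among the symplectic ones, accessibility is $C^r$ open and dense (Horita, Sambarino~\cite{HS17}), and maps with periodic points are $C^r$ dense (Xia, Zhang~\cite{XZ06}).
\item Among the volume-preserving ones, accessibility is open and implies ergodicity (see \cite[Section~2]{LMY18} and Burns, Wilkinson~\cite{BW10}).
\item Every accessible symplectic one with a periodic point is $C^r$ approximated by symplectic maps with non-zero exponents (Marin~\cite[Theorem~A]{Ma16}). Among the accessible symplectic ones, having non-zero exponents is $C^r$ open (Liang, Marin, Yang~\cite[Theorem~A]{LMY18}).
\item An accessible one having a periodic point with non-real center eigenvalues is a continuity point of the center exponents, in the space of $C^r$ volume-preserving maps (\cite[Section~4]{LMY18}).
\end{enumerate}
By (1)--(3), volume is ergodic and has non-zero exponents on an open and dense subset of a symplectic neighborhood of $A\times\id$. The first assertion then follows from Corollary~\ref{main.dichotomy}.

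For the second one, take an area-preserving map $g_0$ of $S$, close to the identity, having a fixed point with non-real eigenvalues. Take an accessible symplectic $f\in\cO$ with non-zero exponents, so close to $A\times g_0$ that (4) applies. Every nearby volume-preserving map $f'$ is accessible and ergodic, has non-zero exponents, and belongs to $\cO$. By Theorem~\ref{main.rigidity}, its conditional measures have dimension less than $2$.

By (4) and Pesin's entropy formula, $h_{\vol}(f')$ is continuous at $f$. The projection $\pi'$ varies continuously with $f'$, so $h_{\pi'_*\vol}(A)$ is upper semi-continuous. Hence the center entropy, which is positive for $f$ by Theorem~\ref{main.noatoms}, is positive for $f'$ close to $f$. Proposition~\ref{p.dimension}(a) completes the proof.

\appendix

\section{Passage near a saddle}\label{app.saddle}

We record a standard estimate in the form used above. Let $p$ be a saddle fixed point of a $C^{1+\theta}$ local diffeomorphism $F$, and let $J$ be the Jacobian of $DF(p)$ on the unstable subspace. Take a $C^{1+\theta}$ chart $x=(x^+,x^-)$ in which the local unstable and stable manifolds are $\{x^-=0\}$ and $\{x^+=0\}$. Use adapted norms on the two factors.

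A \emph{box} is a product $Q=Q^+\times Q^-$ of closed balls with the same, sufficiently small, radius. We identify $Q^+$ and $Q^-$ with its \emph{unstable} and \emph{stable axes}. A \emph{horizontal disk} is the graph of a $C^1$ map $Q^+\to Q^-$ whose derivative has norm at most $1/2$. \emph{Vertical disks} are defined symmetrically. Put $Q_n=\bigcap_{j=0}^nF^{-j}(Q)$.

\begin{lemma}\label{l.saddle}
\begin{itemize}
\item[(a)] If $D$ is horizontal and $D'$ is vertical, then $D\cap F^{-n}(D')\cap Q_n$ is a single point, and the intersection is transverse there.
\item[(b)] The map $x\mapsto(x^-,F^n(x)^+)$ is a diffeomorphism from $Q_n$ to $Q^-\times Q^+$ with Jacobian $\asymp J^n$. Let $\Gamma_n(s,u)$ be its inverse. As $n\to\infty$, the maps $\Gamma_n(\cdot,u)$ and $F^n\circ\Gamma_n(s,\cdot)$ converge in $C^1$, uniformly in $u$ and $s$, to the inclusions of the stable and unstable axes.
\item[(c)] For continuous $\varphi,\psi\ge0$, every accumulation point of the sequence
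$J^n\int_{Q_n}\varphi\cdot(\psi\circ F^n)$ is $\asymp\int_{Q^-}\varphi\,\int_{Q^+}\psi$, with constants independent of $\varphi$ and $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
By the graph transform, $F^n(D\cap Q_n)$ is a horizontal disk. It meets $D'$ exactly once, transversely. This gives (a). Applying (a) to the disks $\{x^-=s\}$ and $\{x^+=u\}$, we see that the map in (b) is a diffeomorphism.

There is $\lambda<1$ such that the orbit $x_j=F^j(x)$ of any $x\in Q_n$ satisfies
$$
|x_j^-|\le\lambda^j|x_0^-|\quand|x_j^+|\le\lambda^{n-j}|x_n^+|.
$$
The image of the horizontal plane under $DF^j(x)$ is the graph of a linear map $\sigma_j$. Since $\partial_+F^-$ vanishes on the unstable axis, $\|\sigma_{j+1}\|\le\lambda\|\sigma_j\|+C|x_j^-|^\theta$. So $\|\sigma_j\|$ is exponentially small in $j$. This proves the convergence of $F^n\circ\Gamma_n(s,\cdot)$. The convergence of $\Gamma_n(\cdot,u)$ follows by reversing time.

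The Jacobian in (b) is
$$
\prod_{j=0}^{n-1}\big|\det\big(\partial_+F^+(x_j)+\partial_-F^+(x_j)\,\sigma_j\big)\big|.
$$
Its $j$th factor is $J\exp\big(O(\gamma^j+\gamma^{n-j})\big)$ for some $\gamma<1$, so the product is $\asymp J^n$. Part (c) follows from (b) by changing variables.
\end{proof}

\end{document}
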